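\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Zero entropy without good reduction]{Berkovich spaces, zero entropy and endomorphisms without good reduction}
\author{Claude}
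\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map of degree at least two over a non-Archimedean field has zero topological entropy exactly when it has potential good reduction. Favre, Truong and Xie extended one implication to all dimensions: an endomorphism which extends to a projective model has zero entropy. We show that the converse fails on $\PP^k$ for every $k\geq 2$ and over every algebraically closed, complete, non-trivially valued non-Archimedean field. It fails even up to iteration and birational conjugacy, and on an open set of polynomial endomorphisms.

We compute the entropy by describing invariant measures. In dimension two, all invariant measures of our examples have discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \textit{dynamical system} $(X,f)$ consists of a compact Hausdorff space and a continuous self-map. Our spaces need not be metrizable, so invariant measures are always Radon probability measures, and the topological entropy $\htop(f)$ is defined by open covers. We fix an algebraically closed field $K$, complete for a non-trivial non-Archimedean absolute value, with valuation ring $K^\circ$ and residue field $\kappa$. An endomorphism $f$ of $\PP^k_K$ acts on the compact Berkovich space $\sP^k$, and $\htop(f)$ refers to this action.

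Over $\C$, the entropy of an endomorphism of $\PP^k$ of degree $d\geq2$ is always $k\log d$. Over $K$ it can vanish, and the known reason is algebraic. The map $f$ has \textit{good reduction} if it is given by forms over $K^\circ$ whose reductions have no common non-trivial zero. It has \textit{potential good reduction} if this holds after a linear change of coordinates. More generally, we say that an endomorphism of a projective variety $Y$ \textit{has a model} if it extends to an endomorphism of a flat projective $K^\circ$-scheme with generic fibre $Y$.

Favre and Rivera-Letelier \cite[Th\'eor\`eme E]{FRL10} proved that for $k=1$ three properties are equivalent: zero topological entropy, potential good reduction, and the presence of an atom in the equilibrium measure. They later classified the entropies of tame rational maps, and showed that a positive Lyapunov exponent forces $\htop(f)=\log d$ \cite{FRL25}. In higher dimension, Favre, Truong and Xie \cite{FTX} proved that every endomorphism which has a model has zero topological entropy. Their theorem leaves the converse open, and we know of no later answer.

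\begin{que}\label{q:main}
Let $f$ be an endomorphism of $\PP^k_K$ of degree $d\geq 2$ with $\htop(f)=0$. Does $f$ have potential good reduction? Does it at least have a model?
\end{que}

We answer both parts in the negative, for every $K$ and every $k\geq 2$. A polynomial map of $K^k$ of degree $d$ is \textit{regular} if its homogeneous part of degree $d$ vanishes only at the origin. It then extends to an endomorphism of $\PP^k_K$, for which the hyperplane at infinity $\sL\subset\sP^k$ is totally invariant. We topologize the set of these maps by their coefficients.

\begin{thm}\label{thm:main}
Let $k\geq 2$ and $d\geq 2$. If $\kappa$ has characteristic $p>0$, assume that $d$ is a power of $p$. There is a non-empty open set $\cU$ of regular polynomial maps of $K^k$ of degree $d$ such that for every $f\in\cU$:
\begin{enumerate}
\item $(\sP^k,f)$ has zero topological entropy;
\item no iterate of $f$ is birationally conjugate to an endomorphism which has a model.
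\end{enumerate}
\end{thm}

The set $\cU$ is given explicitly in \eqref{eq:f}. For $k=2$ it can be chosen to contain
\[
(x,y)\mapsto\Big(x^p+y,\ \frac{y^p-y-x}{p}\Big)
\qquad\text{or}\qquad
(x,y)\mapsto\Big(\frac{x^2}{3}+y,\ \frac{y^2-1-x}{t}\Big),
\]
when $K$ is $\C_p$ or the completed algebraic closure of $\C((t))$, respectively. The formulas keep their form over any larger field, so extending $K$ does not produce a model either.

Our result on discrete spectrum is motivated by the work of Li, Oprocha and Zhang \cite{LOZ}, who proved that every invariant measure of a zero entropy map on a quasi-graph has discrete spectrum. They remove a closed invariant set of lower complexity and send the remainder injectively into a topological graph, where the measures are studied through nested periodic pieces. Our argument resembles this scheme but runs in the opposite direction, proving discrete spectrum first and deducing zero entropy. The set which we remove is $\sL$. Up to a null set, the remainder splits into countably many pieces, each of which projects injectively into a tree, the Berkovich unit disc.

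\begin{thm}\label{thm:spectrum}
Let $f\in\cU$. Every invariant measure $\mu$ of $(\sP^k,f)$ with $\mu(\sL)=0$ has discrete spectrum and zero entropy. If $k=2$, this holds for every invariant measure.
\end{thm}

The same maps show that the one-dimensional results on atoms and on Lyapunov exponents do not extend either. The \textit{equilibrium measure} of $f$ is the weak limit of the probability measures $d^{-kn}(f^n)^*\delta_{\zeta_k}$, where $\zeta_k$ is the Gauss point (see \cite{CL}).

\begin{thm}\label{thm:equilibrium}
Let $f\in\cU$.
\begin{enumerate}
\item The equilibrium measure is the Dirac mass at a totally invariant point $\xi\notin\sL$. The residue field of $\cH(\xi)$ is not finitely generated over $\kappa$.
\item The sum of the Lyapunov exponents of this measure, $\log|\Jac f(\xi)|$, is positive.
\item Every periodic point in $K^k$ has at least $k-1$ multipliers of absolute value larger than $1$.
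\end{enumerate}
\end{thm}

In the examples, $k-1$ coordinates are divided by a small number. An orbit can then stay bounded only if its reduction lies on a certain curve, where it follows a multivalued algebraic correspondence. This is a non-Archimedean form of the anti-integrable limit of Aubry and Abramovici \cite{AA}. Such a limit usually creates horseshoes, as it does for the map $(y^p-y)/p$ studied by Woodcock and Smart \cite{WS}. We choose the correspondence so that its cycles are pairwise disjoint and its generic orbits are all Galois conjugate. Its branching is then invisible to invariant measures. Reduction to the residue field also underlies the entropy estimate in \cite{FTX}; for measures on the resulting Noetherian spaces see \cite{Gignac}.

In positive residue characteristic our choice of correspondence restricts the degree, and we do not settle the following.

\begin{que}
Does Theorem~\ref{thm:main} hold over $\C_p$ when $d$ is not a power of $p$?
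\end{que}

Section~\ref{sec:measures} contains background and a criterion for discrete spectrum. The correspondences are constructed in Section~\ref{sec:corr}. In Section~\ref{sec:dynamics} we define $\cU$ and prove Theorems~\ref{thm:equilibrium}, \ref{thm:spectrum} and \ref{thm:main}, in this order.

\section{Invariant measures on Berkovich spaces}\label{sec:measures}

We first fix notation, and then show how a projection to the Berkovich disc yields discrete spectrum.

\subsection{Preliminaries on Berkovich spaces}
Our reference is \cite{Ber}. A point $x$ of the affine space $\sA^k=\sP^k\setminus\sL$ is a multiplicative seminorm on the polynomial ring in $k$ variables which extends the absolute value of $K$. It has a completed residue field $\cH(x)$, in which every polynomial $\varphi$ takes a value $\varphi(x)$. If $\Omega$ is a complete valued extension of $K$, we say that $u\in\Omega^k$ \textit{represents} the point $\varphi\mapsto|\varphi(u)|$. Every $x$ is represented by its vector of coordinates in $\cH(x)^k$. If $u$ represents $x$ and $f$ is a polynomial map, then $f(u)$ represents $f(x)$.

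We write $\|x\|$ for the largest absolute value of a coordinate of $x$, and $\tilde a$ for the residue class of an element with $|a|\leq1$. The polydisc $\sD^k=\{\|x\|\leq 1\}$ is compact, and the Gauss point $\zeta_k\in\sD^k$ is the Gauss norm. A point $x$ of the disc $\sD=\sD^1$, with coordinate $T$, equals $\zeta_1$ exactly when the residue class of $T(x)$ is transcendental over $\kappa$. Since $K$ is algebraically closed, the continuous functions $|T-b|$ with $b\in K$ separate the points of $\sD$.

We need two standard facts about a complete non-Archimedean field $H$. All embeddings of valued fields are isometric.
\begin{enumerate}
\item[(F1)] Any two complete extensions of $H$ embed over $H$ into a common complete field. Indeed, their completed tensor product is non-zero \cite{Gruson}, so its spectrum is non-empty \cite[Theorem 1.2.1]{Ber}.
\item[(F2)] A separable algebraic extension $M$ of the residue field of $H$ is the residue field of an unramified algebraic extension $H_M$ of $H$. If $H'$ is a complete extension of $H$, then by Hensel's lemma every embedding of $M$ into the residue field of $H'$, over that of $H$, lifts to an embedding $H_M\to H'$ over $H$.
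\end{enumerate}

We use the variational principle $\htop(f)=\sup_\mu h_\mu(f)$, which holds on compact Hausdorff spaces \cite{Mis}. The following special case of the theorem of Favre, Truong and Xie is needed only for $k\geq3$.

\begin{thm}[\cite{FTX}]\label{thm:FTX}
An endomorphism of a projective space over $K$ with good reduction has zero topological entropy.
\end{thm}

\subsection{Charts and discrete spectrum}
Let $(X,f)$ be a dynamical system. An invariant measure $\mu$ has \textit{discrete spectrum} if $L^2(\mu)$ is the closed span of the eigenfunctions of $\varphi\mapsto\varphi\circ f$.

We call a Borel set $W\subset X$ a \textit{chart} if there is a continuous injection $\pi\colon W\to\sD$ such that each of the sets
\[
V=\{x\in W\colon |T(\pi(x))-b|<r\},\qquad b\in K,\ r>0,
\]
satisfies, for every $n\geq1$,
\begin{equation}\label{eq:chart}
f^n(V)\cap V\neq\emptyset\quad\Longrightarrow\quad f^n(V)\subset V.
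\end{equation}
For instance, a set consisting of one fixed point is a chart. The next lemma plays the role which \cite[Section 2]{LOZ} plays for quasi-graphs.

\begin{lem}\label{lem:charts}
If countably many charts cover $X$ up to a null set of an invariant measure $\mu$, then $\mu$ has discrete spectrum and $h_\mu(f)=0$.
\end{lem}
\begin{proof}
Call a Borel set $B$ \textit{periodic} if $\mu(B\triangle f^{-n}(B))=0$ for some $n\geq 1$. Periodic sets form an algebra containing the null sets. Hence the Borel sets which can be approximated in measure by periodic sets form a $\sigma$-algebra $\mathcal{A}$. We show that $\mathcal A$ contains all Borel sets.

Let $W$ be a chart and let $V$ be as above. If $\mu(V)>0$, then Poincar\'e recurrence and \eqref{eq:chart} give $V\subset f^{-n}(V)$ for some $n\geq1$. So $V$ is periodic, whatever its measure. Taking $b=0$ and $r=2$ gives $W\in\mathcal A$. It follows that $1_W\cdot(\varphi\circ\pi)$ is $\mathcal A$-measurable for $\varphi=1$ and for $\varphi=|T-b|$. By the Stone--Weierstrass theorem, this holds for every continuous $\varphi\colon\sD\to\mathbb R$.

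Let $B\subset W$ be Borel and let $\eta>0$. Choose compact sets $C_1\subset B$ and $C_0\subset W\setminus B$ with $\mu(W\setminus(C_0\cup C_1))<\eta$. Their images under $\pi$ are disjoint and compact, so there is a continuous $\varphi\colon\sD\to[0,1]$ equal to $i$ on $\pi(C_i)$ for $i=0,1$. Then $1_W\cdot(\varphi\circ\pi)$ is within $\eta$ of $1_B$ in $L^1(\mu)$. Thus $B\in\mathcal A$, and by the covering assumption $\mathcal A$ contains every Borel set.

The indicator of a periodic set is a finite sum of eigenfunctions whose eigenvalues are roots of unity, so $\mu$ has discrete spectrum. A finite partition into periodic sets has zero dynamical entropy. Such partitions approximate all finite Borel partitions, so $h_\mu(f)=0$.
\end{proof}

\begin{lem}\label{lem:line}
Let $g$ be an endomorphism of $\PP^1_K$ of degree $d$ with good reduction, whose reduction is $aT^d$ for some $a\in\kappa^*$. Then $\sP^1$ is the union of two charts for $g$.
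\end{lem}
\begin{proof}
Write $g=g_1/g_2$ with $g_1,g_2\in K^\circ[T]$ and $\tilde g_2=1$. On the closed unit disc of any complete extension of $K$ we have $|g_2|=1$. So $g$ maps this disc into itself and does not increase distances.

Take $W=\sD$ and $\pi=\mathrm{id}$. Suppose that $x$, $g^n(x)$ and $y$ lie in $V$. By (F1), we may represent $x$ and $y$ by elements $u,v$ of one field. Then $|g^n(u)-g^n(v)|\leq|u-v|<r$, so $g^n(y)\in V$. Hence $\sD$ is a chart. The same argument in the coordinate $1/T$ gives the second chart.
\end{proof}

\section{Correspondences with disjoint cycles}\label{sec:corr}

Fix $k$ and $d$ as in Theorem~\ref{thm:main}, and put $m=k-1$ and $e=d^m$. We choose $c\in K$ with $|c|=1$ and monic polynomials $P_1,\dots,P_m$ of degree $d$ as follows.
\begin{enumerate}
\item[(A)] If $\kappa$ has characteristic $0$, fix a prime $\ell$ not dividing $d$. Let $c=1/\ell$, $P_1=T^d-1$, and $P_j=T^d$ for $j\geq2$.
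\item[(B)] If $\kappa$ has characteristic $p$, let $c=1$ and $P_j=T^d-T$ for all $j$.
\end{enumerate}
We use the same letters for the reductions, and define $R,Q\in\kappa[T]$ by
\[
R=P_1\circ\dots\circ P_m,\qquad Q(T)=c\,R(T)^d+T.
\]
The polynomial $R$ is monic of degree $e$, and neither $R'$ nor $Q'$ is the zero polynomial.

In case (A) we have $R=T^e-1$. In case (B), every field of characteristic $p$ is a module over the polynomial ring $\F_p[\tau]$, where $\tau$ acts by $t\mapsto t^d$. The maps $R$ and $Q$ are then given by the action of
\[
\rho=(\tau-1)^m\qquad\text{and}\qquad\theta=\tau\rho+1,
\]
and these two elements of $\F_p[\tau]$ are coprime.

A \textit{chain} is a sequence $(t_n)_{n\geq0}$ in an extension of $\kappa$ such that $R(t_{n+1})=Q(t_n)$ for all $n$. Since $\kappa$ is algebraically closed, either all terms of a chain lie in $\kappa$ or all are transcendental over $\kappa$. In the second case we call the chain \textit{generic}.

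\subsection{Cycles}
The chains in $\kappa$ are the infinite paths in the directed graph with vertex set $\kappa$ and an arrow $a\to b$ whenever $R(b)=Q(a)$. Let $Z$ be the set of vertices lying on a closed path of positive length.

\begin{prop}\label{prop:cycles}
The polynomial $R$ is injective on $Z$, and $R'$ has no zero in $Z$. In particular, for every $a\in Z$ there is exactly one $\sigma(a)\in Z$ with $a\to\sigma(a)$.
\end{prop}
\begin{proof}
Each $a\in Z$ has a successor in $Z$, and $R$ takes the value $Q(a)$ at every successor of $a$. So the last assertion follows from the first.

\textbf{Case (A).} Extend the $\ell$-adic absolute value of $\mathbb Q$ to an absolute value $|\cdot|_\ell$ on $\kappa$. Suppose that $a\to b$ and $|R(a)|_\ell\geq1$. Then $|a|_\ell^e=|R(a)+1|_\ell\leq|R(a)|_\ell$, so $|a|_\ell\leq|R(a)|_\ell$. Therefore
\[
|R(b)|_\ell=|cR(a)^d+a|_\ell=\ell\,|R(a)|_\ell^d>|R(a)|_\ell .
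\]
Thus $|R|_\ell$ increases strictly along every path starting at $a$, and $a\notin Z$. Consequently every $a\in Z$ satisfies $|a^e-1|_\ell<1$. In particular $|a|_\ell=1$ and $R'(a)\neq0$.

Suppose that $a,a'\in Z$ are distinct and $R(a)=R(a')$. Then $a'/a$ is an $e$-th root of unity other than $1$. Since $\ell\nmid e$, we get $|a-a'|_\ell=1$. Choose successors $b,b'\in Z$ of $a,a'$. Then
\[
a-a'=Q(a)-Q(a')=R(b)-R(b'),
\]
and the right side has absolute value less than $1$. This is a contradiction.

\textbf{Case (B).} Here $R'=(-1)^m$. If $a$ lies on a closed path of length $n$, then $\rho^na=\theta^na$. Let $a,a'\in Z$ satisfy $R(a)=R(a')$, and choose $n$ such that both lie on closed paths of length $n$. Then $a-a'$ is annihilated by $\rho$ and by $\rho^n-\theta^n$. These elements are coprime, so $a=a'$.
\end{proof}

\subsection{Generic chains}
We next show that there is only one generic chain up to isomorphism.

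\begin{lem}\label{lem:simple}
In case (A), the polynomial $Q-a$ has a simple root for every $a\in\kappa$.
\end{lem}
\begin{proof}
The polynomial
\[
RQ'-dR'\cdot(Q-a)=R-d\,(T-a)R'
\]
has degree $e$, with leading coefficient $1-de$. It vanishes to order at least $\nu-1$ at a root of $Q-a$ of multiplicity $\nu$. So the multiplicities $\nu_i$ of the roots of $Q-a$ satisfy $\sum\nu_i=de$ and $\sum(\nu_i-1)\leq e$.

If all $\nu_i\geq2$, this forces $d=2$ and $\nu_i=2$ for all $i$. Then $Q-a=cN^2$ with $N$ monic of degree $e$, and $c(N-R)(N+R)=T-a$. This is impossible, because $N+R$ has degree $e\geq2$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $(t_n)$ be a generic chain. Then $\kappa(t_0,t_1,\dots)$ is a separable algebraic extension of $\kappa(R(t_0))$ of infinite degree. If $(t'_n)$ is another generic chain, then $t_n\mapsto t'_n$ defines a $\kappa$-isomorphism $\kappa(t_0,t_1,\dots)\to\kappa(t'_0,t'_1,\dots)$.
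\end{prop}
\begin{proof}
Separability follows from $R'(t_n)\neq0$ for all $n$. The algebra
\[
A_n=\kappa(T_0)[T_1,\dots,T_n]\big/\big(R(T_{i+1})-Q(T_i)\colon 0\leq i<n\big)
\]
has dimension $e^n$ over $\kappa(T_0)$. It suffices to prove that $A_n$ is a field, since then $T_i\mapsto t_i$ identifies it with $\kappa(t_0,\dots,t_n)$ for every generic chain.

\textbf{Case (A).} The algebra $A_0$ is a field. Assume that $A_n$ is a field. By Lemma~\ref{lem:simple} and Hensel's lemma, $Q$ maps $\kappa[[S]]$ onto itself. Choose $s_n,s_{n-1},\dots,s_0\in\kappa[[S]]$ successively with
\[
Q(s_n)=S-1,\qquad Q(s_i)=R(s_{i+1})\quad(0\leq i<n).
\]
None of these series is constant, so $T_i\mapsto s_i$ embeds $A_n$ in $\kappa((S))$. The embedding takes $R(T)-Q(T_n)$ to $T^e-S$, which is irreducible over $\kappa((S))$. Hence $R(T)-Q(T_n)$ is irreducible over $A_n$, and $A_{n+1}$ is a field.

\textbf{Case (B).} Put $s_i=\theta^i\rho^{n-i}S\in\kappa(S)$ for $0\leq i\leq n$. Then $R(s_{i+1})=Q(s_i)$. Since $\rho^n$ and $\theta^n$ are coprime, $S\in\kappa(s_0,s_n)$. So $T_i\mapsto s_i$ maps $A_n$ onto $\kappa(S)$. As $s_0$ is a polynomial of degree $e^n$ in $S$, the field $\kappa(S)$ has degree $e^n$ over $\kappa(s_0)$. The surjection is therefore an isomorphism.
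\end{proof}

\section{Dynamics on Berkovich projective spaces}\label{sec:dynamics}

We keep the notation of Section~\ref{sec:corr}, and use coordinates $z=(z_0,\dots,z_m)$ on $K^k$. Fix $\eps\in K$ with $0<|\eps|<1$. Let $\cU$ be the set of maps $f=(f_0,\dots,f_m)$ of the form
\begin{equation}\label{eq:f}
\begin{aligned}
f_0(z)&=c\,z_0^d+z_m+E_0(z),\\
f_j(z)&=\frac{P_j(z_j)-z_{j-1}}{\eps}+E_j(z)\qquad(1\leq j\leq m),
\end{aligned}
\end{equation}
where each $E_j$ is a polynomial of degree at most $d$ whose coefficients have absolute value less than $|\eps|$. This set is open and non-empty. For the rest of the paper we fix $f\in\cU$.

\subsection{The structure of bounded orbits}

\begin{lem}\label{lem:infinity}
The map $f$ is regular. Its restriction to $\sL$ is linearly conjugate to a map with good reduction, whose reduction is $[cz_0^d:z_1^d:\dots:z_m^d]$. If $x\in\sA^k$ and $\|x\|>1$, then $\|f(x)\|\geq\|x\|^d$.
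\end{lem}
\begin{proof}
Choose $\lambda$ with $\lambda^{d-1}=\eps$, so that $|\eps|\leq|\lambda|<1$. Let $\Delta=\mathrm{diag}(1,\lambda,\dots,\lambda)$. The homogeneous part of degree $d$ of $\Delta^{-1}f\Delta$ differs from $(cz_0^d,z_1^d,\dots,z_m^d)$ by forms whose coefficients have absolute value less than $1$. This proves the first two assertions.

If $|z_j(x)|=\|x\|>1$, then in \eqref{eq:f} the term $cz_0^d$ (for $j=0$) or $z_j^d/\eps$ (for $j\geq1$) strictly dominates all other terms of $f_j$ at $x$. Hence $|f_j(x)|\geq\|x\|^d$.
\end{proof}

The compact sets $\sB_n=f^{-n}(\sD^k)$ therefore decrease. Their intersection $\sB$ is totally invariant, and $\|f^n(x)\|\to\infty$ for every $x\in\sA^k\setminus\sB$.

Suppose that $u\in\Omega^k$ represents a point of $\sB_1$, and put $t(u)=\tilde u_m$. The identity
\begin{equation}\label{eq:implicit}
P_j(z_j)=z_{j-1}+\eps f_j(z)-\eps E_j(z)\qquad(1\leq j\leq m)
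\end{equation}
gives $\tilde u_{j-1}=P_j(\tilde u_j)$. So $t(u)$ determines the reductions of all coordinates of $u$, and
\begin{equation}\label{eq:red}
\tilde u_0=R(t(u)),\qquad \widetilde{f_0(u)}=Q(t(u)),\qquad \prod_{j=1}^mP_j'(\tilde u_j)=R'(t(u)).
\end{equation}
If $u$ represents a point of $\sB$, it follows that $t_n=t(f^n(u))$ is a chain. We call it the \textit{itinerary} of $u$. The next lemma is an invariant cone argument.

\begin{lem}\label{lem:cone}
Let $u,v\in\Omega^k$ represent points of $\sB$. Assume that they have the same itinerary $(t_n)$, and that $R'(t_n)\neq0$ for all $n$. Then
\[
\|f^n(u)-f^n(v)\|\leq|u_0-v_0|\qquad\text{for all }n\geq0.
\]
In particular, $u_0=v_0$ implies $u=v$.
\end{lem}
\begin{proof}
Write $u^n=f^n(u)$ and $v^n=f^n(v)$, and put $\delta_n=\|u^n-v^n\|$ and $\gamma_n=|u^n_0-v^n_0|$. Then $\gamma_n\leq\delta_n\leq1$. Also $\gamma_{n+1}\leq\delta_n$, because $f_0$ has coefficients in $K^\circ$.

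For $j\geq1$, the elements $u^n_j$ and $v^n_j$ have the same reduction, at which $P_j'$ does not vanish by \eqref{eq:red}. Hence $|P_j(u^n_j)-P_j(v^n_j)|=|u^n_j-v^n_j|$. Applying \eqref{eq:implicit} for $j=1,\dots,m$ in turn, we obtain
\[
\delta_n\leq\max\{\gamma_n,\ |\eps|\delta_{n+1},\ |\eps|\delta_n\}.
\]
If $\delta_n>\gamma_n$ for some $n$, then $\delta_{n+1}\geq\delta_n/|\eps|>\delta_n\geq\gamma_{n+1}$. The argument repeats, so $\delta_{n+i}\geq|\eps|^{-i}\delta_n$ for all $i$, contradicting $\delta_{n+i}\leq 1$. Thus $\delta_n=\gamma_n$ for all $n$, and $\delta_{n+1}=\gamma_{n+1}\leq\delta_n$.
\end{proof}

Let $\pi\colon\sD^k\to\sD$ be the projection given by the coordinate $z_0$, and put
\[
G_n=\{x\in\sB_n\colon\pi(x)=\zeta_1\}.
\]

\begin{prop}\label{prop:xi}
The compact sets $G_n$ decrease to a single point $\xi$. Moreover, $f^{-n}(\zeta_k)\subset G_n$ for all $n$, and $f^{-1}(\xi)=\{\xi\}$.
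\end{prop}
\begin{proof}
Let $u$ represent $x\in\sB_1$. By \eqref{eq:red}, each of the conditions $\pi(x)=\zeta_1$ and $\pi(f(x))=\zeta_1$ is equivalent to $t(u)$ being transcendental over $\kappa$. Hence $G_{n+1}=f^{-1}(G_n)$. We have $\zeta_k\in G_0$, and $f$ is surjective on $\sA^k$, so $G_n$ contains the non-empty set $f^{-n}(\zeta_k)$. Thus $G=\bigcap_nG_n$ is non-empty and $f^{-1}(G)=G$.

Let $x,y\in G$, with coordinate vectors $u\in\cH(x)^k$ and $v\in\cH(y)^k$. Their itineraries $(t_n)$ and $(t'_n)$ are generic chains. The field $H=\cH(\zeta_1)$ embeds in $\cH(x)$ by $T\mapsto u_0$, and in $\cH(y)$ by $T\mapsto v_0$. Its residue field is thereby identified with $\kappa(R(t_0))$ and with $\kappa(R(t'_0))$.

By Proposition~\ref{prop:generic}, the field $M=\kappa(t_0,t_1,\dots)$ is separable algebraic over the residue field of $H$. It is contained in the residue field of $\cH(x)$, and $t_n\mapsto t'_n$ embeds it in that of $\cH(y)$. By (F2), these two embeddings lift to embeddings of the completion of $H_M$ into $\cH(x)$ and $\cH(y)$. Apply (F1) over this completion. In the resulting common field we have $u_0=v_0$, and $u$ and $v$ have the same generic itinerary. Lemma~\ref{lem:cone} gives $u=v$, so $x=y$.
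\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibrium}]
(1) The probability measure $d^{-kn}(f^n)^*\delta_{\zeta_k}$ is carried by $G_n$, and every neighbourhood of $\xi$ contains $G_n$ for large $n$. So these measures converge to $\delta_\xi$. The residue field of $\cH(\xi)$ contains a generic chain. By Proposition~\ref{prop:generic}, it contains an infinite algebraic extension of a rational function field over $\kappa$, so it is not finitely generated.

(2) The polynomial $\eps^m\Jac f$ has coefficients in $K^\circ$. Expanding the determinant shows that its reduction is
\[
c\,d\,z_0^{d-1}\prod_{j=1}^mP_j'(z_j)+1.
\]
By \eqref{eq:red}, its value at $\xi$ reduces to $Q'(t_0)$, where $(t_n)$ is the itinerary of $\xi$. Since $t_0$ is transcendental, $Q'(t_0)\neq0$. Therefore
\begin{equation}\label{eq:jac}
|\Jac f(\xi)|=|\eps|^{-m}>1.
\end{equation}

(3) Let $u\in K^k$ have period $n$. Then $u\in\sB$, and its itinerary lies in $Z$. At a point $v$ of its orbit, the matrix $\eps Df(v)$ has entries in $K^\circ$. Its reduction is lower triangular with diagonal $(0,P_1'(\tilde v_1),\dots,P_m'(\tilde v_m))$. The last $m$ entries are non-zero, by \eqref{eq:red} and Proposition~\ref{prop:cycles}. So the reduction of $\eps^nDf^n(u)$ has $m$ non-zero eigenvalues, and $Df^n(u)$ has $m$ eigenvalues of absolute value $|\eps|^{-n}$, counted with multiplicity.
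\end{proof}

\subsection{Invariant measures and topological entropy}
For $a\in\kappa$, choose a lift $\hat a\in K^\circ$ and put
\[
U_a=\{x\in\sB\colon|z_m(x)-\hat a|<1\}.
\]
These sets are relatively open in $\sB$. By Proposition~\ref{prop:xi}, they partition the totally invariant set $\sB\setminus\{\xi\}$. If $f(U_a)$ meets $U_b$, then $a\to b$. For $a\in Z$, define the Borel set
\[
W_a=\bigcap_{n\geq0}f^{-n}(U_{\sigma^n(a)}),
\]
where $\sigma\colon Z\to Z$ is the map from Proposition~\ref{prop:cycles}.

\begin{lem}\label{lem:Wa}
For every $a\in Z$, the set $W_a$ is a chart, with the projection $\pi$.
\end{lem}
\begin{proof}
All representatives of points of $W_a$ have the itinerary $(\sigma^n(a))_{n\geq0}$, along which $R'$ does not vanish. So Lemma~\ref{lem:cone} applies to any two of them which are defined over the same field.

Suppose that $x,y\in W_a$ and $\pi(x)=\pi(y)$. By (F1), applied over $\cH(\pi(x))$, they have representatives $u,v$ over one field with $u_0=v_0$. Then $u=v$, so $x=y$. Thus $\pi$ is injective on $W_a$.

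Now let $V=\{x\in W_a\colon|z_0(x)-b|<r\}$, and suppose that $x$ and $f^n(x)$ lie in $V$. Then $\sigma^n(a)=a$, so $f^n(W_a)\subset W_a$. Given $y\in V$, represent $x$ and $y$ by vectors $u,v$ over one field. We have $\|f^n(u)-f^n(v)\|\leq|u_0-v_0|<r$, and hence $f^n(y)\in V$. This proves \eqref{eq:chart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $\mu$ be any invariant measure on $\sP^k$. Since $\|f^n(x)\|\to\infty$ on $\sA^k\setminus\sB$, this set is null by Poincar\'e recurrence.

The set $C=\{a\in\kappa\colon\mu(U_a)>0\}$ is countable. Every compact subset of $\sB\setminus\{\xi\}$ is covered by finitely many $U_a$. So by inner regularity, $\bigcup_{a\in C}U_a$ contains almost every point of $\sB\setminus\{\xi\}$. By invariance, it contains the whole forward orbit of almost every such point.

For $a\in C$, some point of $U_a$ returns to $U_a$, so $a$ lies on a closed path. Thus $C\subset Z$. By Proposition~\ref{prop:cycles}, the only path in $Z$ starting at $a$ is $(\sigma^n(a))_{n\geq 0}$. We conclude that $\sA^k$ is covered, up to a null set, by the countably many charts $\{\xi\}$ and $W_a$, $a\in C$.

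If $\mu(\sL)=0$, Lemma~\ref{lem:charts} now applies. If $k=2$, then $\sL$ is the union of two more charts by Lemmas~\ref{lem:infinity} and~\ref{lem:line}, so Lemma~\ref{lem:charts} applies to every $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $\sL$ is totally invariant, every invariant measure is a convex combination of one carried by $\sA^k$ and one carried by $\sL$. The first has zero entropy by Theorem~\ref{thm:spectrum}. So does the second, by the same theorem if $k=2$, and by Lemma~\ref{lem:infinity} and Theorem~\ref{thm:FTX} in general. Entropy is affine in the measure, so the variational principle gives $\htop(f)=0$.
\end{proof}

\subsection{Absence of models}
The obstruction to a model is \eqref{eq:jac}. To use it after a birational change of variables, we need the following fact.

\begin{lem}\label{lem:dense}
No non-zero polynomial vanishes at $\xi$.
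\end{lem}
\begin{proof}
The regular polynomial map $f$ is finite and flat of degree $d^k$. So its fibre over $\xi$ is the spectrum of an $\cH(\xi)$-algebra of dimension $d^k$. This fibre consists of the single point $\xi$, at which $f$ is \'etale by \eqref{eq:jac}. Hence the algebra is a field, and
\[
[\cH(\xi):f^*\cH(\xi)]=d^k.
\]
Let $Y\subset\PP^k_K$ be the irreducible subvariety determined by the kernel of $\xi$, and let $s=\dim Y$. We have $f(Y)=Y$ and $f^*\mathcal O(1)=\mathcal O(d)$, so the projection formula gives $[K(Y):f^*K(Y)]=d^s$. The field $\cH(\xi)$ is the completion of $K(Y)$, and completion does not increase the degree of a finite extension. Thus $d^k\leq d^s$, and $s=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:dense}, the point $\xi$ is an absolute value on $F=K(z_0,\dots,z_m)$. Let $O\subset F$ be its valuation ring. Fix $n\geq1$. Since $f(\xi)=\xi$, the homomorphism $\phi=(f^n)^*\colon F\to F$ is an isometry.

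Suppose that $f^n$ is birationally conjugate to an endomorphism which has a model. Then there is an integral flat projective $K^\circ$-scheme $\mathcal Y$ with function field $F$, and an endomorphism $g$ of $\mathcal Y$ which induces $\phi$. By properness, there is a unique point $y\in\mathcal Y$ whose local ring $A$ is dominated by $O$. The map $\phi$ restricts to a local homomorphism from the local ring of $g(y)$ to $A$. As $\phi$ is an isometry, the local ring of $g(y)$ is also dominated by $O$. Hence $g(y)=y$ and $\phi(A)\subset A$.

The rational $k$-forms make up a one-dimensional vector space over $F$. Let $\Lambda$ be its $O$-submodule generated by the forms $\mathrm da_1\wedge\dots\wedge\mathrm da_k$ with $a_i\in A$. It is non-zero because $F$ is the fraction field of $A$. It is finitely generated because $A$ is a localization of a finitely generated $K^\circ$-algebra. Since $O$ is a valuation ring, $\Lambda=O\omega$ for some
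\[
\omega=h\,\mathrm dz_0\wedge\dots\wedge\mathrm dz_m,\qquad h\in F^*.
\]
The homomorphism $\phi$ preserves both $A$ and $O$, so $(f^n)^*\omega\in O\omega$. On the other hand,
\[
(f^n)^*\omega=\frac{\phi(h)}{h}\,\Jac(f^n)\,\omega .
\]
By \eqref{eq:jac} and the chain rule, the coefficient of $\omega$ has absolute value $|\eps|^{-mn}>1$ at $\xi$, so it does not belong to $O$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Abramovici, \textit{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

\bibitem{Ber} V. G. Berkovich, \textit{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., Providence, RI, 1990.

\bibitem{CL} A. Chambert-Loir, \textit{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235.

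\bibitem{FRL10} C. Favre and J. Rivera-Letelier, \textit{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 116--154.

\bibitem{FRL25} C. Favre and J. Rivera-Letelier, \textit{Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne}, arXiv:2504.20280.

\bibitem{FTX} C. Favre, T. T. Truong and J. Xie, \textit{Topological entropy of a rational map over a complete metrized field}, arXiv:2208.00668.

\bibitem{Gignac} W. Gignac, \textit{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. \textbf{24} (2014), 1770--1793.

\bibitem{Gruson} L. Gruson, \textit{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France \textbf{94} (1966), 67--95.

\bibitem{LOZ} J. Li, P. Oprocha and G. Zhang, \textit{Quasi-graphs, zero entropy and measures with discrete spectrum}, arXiv:1809.05617.

\bibitem{Mis} M. Misiurewicz, \textit{A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

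\bibitem{WS} C. F. Woodcock and N. P. Smart, \textit{$p$-adic chaos and random number generation}, Experiment. Math. \textbf{7} (1998), 333--342.

\end{thebibliography}

\end{document}
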